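# Limit theorems for products and other functions of long-memory polynomial forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a function of finitely many long-memory polynomial forms built on one i.i.d. sequence. Each form may include or exclude its diagonals. Bai and Taqqu treated the product of two such forms, away from a boundary case and, when diagonals are present, under nonvanishing conditions on the means. We remove these restrictions and allow any number of forms and any smooth function. When the noise is regular and the kernels are linearly independent, any Borel function of polynomial growth is allowed. The process is shown to be an explicit finite sum of off-diagonal forms, indexed by diagrams, plus a short-memory remainder. A weighted rank then decides whether the limit is a sum of generalized Hermite processes or a Brownian motion. At the boundary, both $\sqrt{N\log N}$ and $\sqrt N\log N$ occur as normalizations. For products, our moment condition is in general necessary for finite variance.

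## 1. Introduction

Given a stationary sequence $X(n)$ with finite variance, one would like to know how to normalize
$$S_N(t)=\sum_{n=1}^{[Nt]}\big(X(n)-\mathbb EX(n)\big),\qquad 0\le t\le1,$$
and what the limit is. We speak of a *central limit theorem* (CLT) if $N^{-1/2}S_N$ converges to a multiple of Brownian motion. We speak of a *noncentral limit theorem* (NCLT) if $N^{-H}S_N$ converges for a Hurst index $H\in(1/2,1)$.

For a function of a long-memory Gaussian sequence, the answer is determined by the Hermite rank [8, 10, 22]. For a function of a linear process, this role passes to the Appell or power rank. See Surgailis [21], Avram and Taqqu [2], and Ho and Hsing [15].

Bai and Taqqu [3, 4] studied the nonlinear processes
$$Y_j(n)=\sum_{\mathbf i\in\mathbb Z_+^{k_j}}a_j(\mathbf i)\,\varepsilon_{n-i_1}\cdots\varepsilon_{n-i_{k_j}},\tag{1}$$
where the $\varepsilon_i$ are i.i.d. with mean $0$ and variance $1$, and $a_j$ is asymptotically homogeneous. Such a form is a *chaos process* when the diagonals are excluded and a *Volterra process* when they are included. It satisfies an NCLT with some index $H_j$.

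In [6], the work closest to ours, they obtained limit theorems for $Y_1(n)Y_2(n)$. Two chaos processes give a CLT if $H_1+H_2<3/2$ and an NCLT if $H_1+H_2>3/2$. With diagonals, the limit typically comes from a single factor, provided that certain constants are nonzero. These constants are the means of the factors. Products of centered Volterra processes, which arise in sample covariances, are therefore not covered. Neither are the boundary $H_1+H_2=3/2$ and products of three or more factors.

We study
$$X(n)=F\big(Y_1(n),\dots,Y_p(n)\big).\tag{2}$$
Give a derivative in the $j$th variable the weight $1-H_j$, and consider the lightest nonzero derivative at the origin of $y\mapsto\mathbb EF(Y(0)+y)$. If its weight $\rho$ is below $1/2$, we obtain an NCLT with $H=1-\rho$ and an explicit limit. If $\rho=1/2$, we obtain Brownian motion after a logarithmic correction. Otherwise we obtain a CLT. The three theorems of [6] follow under weaker moment conditions, as do the cases they leave out. In particular, once two factors are centered, the threshold is $H_1+H_2=3/2$ whether or not the diagonals are present.

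Several ingredients come from earlier work.

- Expansions through martingale projections, with smoothing by finitely many noise variables, were developed for linear processes in [12, 15, 16, 24].
- Wick products and their diagrams are used as in [2, 13].
- Convergence of off-diagonal forms is proved by the method of [3]. At the boundary we follow [5], where the two logarithmic normalizations appear for a single off-diagonal form.
- Symmetrization (Weyl differencing) is a classical way to bound characteristic functions of polynomials. See [23] for a survey of such bounds.

A linear process is the sum of a near part and an independent remote part. A form (1) is not, and its mixed terms are as large as its remote part. The main new steps, which deal with this, are a recursion for the projections (Proposition 5.1) and a smoothing estimate that controls the mixed terms (Lemma 4.6). Related results [1, 11] concern polynomial functionals of Gaussian-driven models with product kernels. Those kernels lie outside the class used here and in [6].

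Section 2 gives the setting and Section 3 the results. Section 4 collects the tools, and the theorems are proved in Section 5.

## 2. Background

We write $\mathbb Z_+=\{1,2,\dots\}$, $\mathbb R_+=(0,\infty)$, $\mathbf 1=(1,\dots,1)$, $\|\mathbf x\|=\sum|x_l|$ and $\langle x\rangle=1+|x|$. Kernels are extended by zero outside the positive orthant. The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $\Rightarrow$ denotes weak convergence in $D[0,1]$. The process $B$ is a standard Brownian motion and $I_d$ is the $d$-fold Wiener–Itô integral. A primed sum runs over distinct indices. Constants $C,c>0$ may vary.

Put $\xi_i=\varepsilon_{-i}$, $\xi_{\mathbf i}=\xi_{i_1}\cdots\xi_{i_k}$ and $Y=(Y_1(0),\dots,Y_p(0))$. Let
$$\mathbb E_m=\mathbb E[\,\cdot\mid\xi_i,\ i>m],\qquad P_m=\mathbb E_{m-1}-\mathbb E_m .$$

For each $j$, fix $H_j\in(1/2,1)$ and set
$$\theta_j=1-H_j,\qquad\alpha_j=-k_j/2-\theta_j,\qquad\theta_*=\min_j\theta_j .$$
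The following assumptions are in force throughout.

**(A1)** The coefficient $a_j$ is symmetric and $|a_j(\mathbf i)|\le C\|\mathbf i\|^{\alpha_j}$.

**(A2)** There is a symmetric Borel function $g_j$ on $\mathbb R_+^{k_j}$, homogeneous of degree $\alpha_j$ and bounded in modulus by $C\|\cdot\|^{\alpha_j}$, with the following property. For $0\le r<k_j/2$ and a.e. $(\mathbf y,\mathbf x)\in\mathbb R_+^r\times\mathbb R_+^{k_j-2r}$,
$$N^{-\alpha_j}a_j(u_1,u_1,\dots,u_r,u_r,\mathbf i)\to g_j(y_1,y_1,\dots,y_r,y_r,\mathbf x)$$
whenever $(\mathbf u,\mathbf i)=N(\mathbf y,\mathbf x)+O(1)$.

Let $\kappa_j\ge1$ be an integer such that $a_j(\mathbf i)=0$ when an index occurs more than $\kappa_j$ times in $\mathbf i$.

**Remark 2.1.** These assumptions cover the coefficients $a=gL$ of [6], where $g$ is a generalized Hermite kernel of Class (B). For a chaos process, set $a$ and $g$ to zero on the diagonals and take $\kappa_j=1$. For a Volterra process, take $\kappa_j=k_j$ and read the a.e. continuity of $g$ as including its restrictions to the diagonals in (A2). Some such reading is needed in [4, 6] too, since the limits there involve integrals of $g$ over these diagonals.

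We shall sometimes also assume:

**(I)** For each $k$, the kernels $g_j$ with $k_j=k$ are linearly independent modulo Lebesgue null sets.

The *Wick products* of a finite family $(W_v)_{v\in V}$ with integrable subproducts are defined recursively by $:\!W_\varnothing\!:\,=1$ and
$$\prod_{v\in V}W_v=\sum_{V'\subset V}:\!W_{V'}\!:\ \mathbb E\prod_{v\in V\setminus V'}W_v .\tag{3}$$
They are centered when $V\ne\varnothing$, and they factorize over independent groups of variables [2, 13]. For a multi-index $\nu$, the Wick product of $\nu_j$ copies of $Y_j(0)$, $1\le j\le p$, equals $A_\nu(Y)$. The *Appell polynomial* $A_\nu$ is a combination of monomials $y^\mu$ with $\mu\le\nu$, and $\partial_jA_\nu=\nu_jA_{\nu-e_j}$. Hence
$$\mathbb E\,\partial^\mu A_\nu(Y)=\nu!\,1_{\{\mu=\nu\}}.\tag{4}$$

## 3. Statement of the main results

### 3.1. Limit theorem for a function of several polynomial forms

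Let
$$\Lambda=\{\nu\in\{0,1,\dots\}^p:\nu\cdot\theta\le1/2\},\qquad M=2+\max_{\nu\in\Lambda}|\nu| .$$
We assume one of the following two conditions.

**(F1)** For some integer $K\ge\max_j\kappa_j$, we have $\mathbb E|\varepsilon_0|^{2K}<\infty$ and $F\in C^M(\mathbb R^p)$. For $|\nu|\le M$, the derivative $\partial^\nu F$ vanishes identically if $\nu\cdot\kappa>K$, and otherwise
$$|\partial^\nu F(y)|\le C\Big(1+\sum_j|y_j|^{1/\kappa_j}\Big)^{K-\nu\cdot\kappa}.$$

**(F2)** $F$ is a Borel function of polynomial growth and (I) holds. The noise has all moments, and $|\mathbb Ee^{\mathrm iu\varepsilon_0}|\le C\langle u\rangle^{-\delta}$ for some $\delta>0$.

Any $F\in C^M$ with polynomially bounded derivatives satisfies (F1) if the noise has enough moments.

**Definition 3.1.** Given $\nu\ne0$, take $\nu_j$ vertices of type $j$, each with $k_j$ labelled legs. A *diagram* $\Gamma$ is a family of disjoint sets of legs, called *edges*, each containing at least two legs. Legs of one vertex may share an edge. The remaining $d=d(\Gamma)$ legs are *free*. The diagram is *open* if each connected component has a free leg, and it is a *pairing* if each edge has exactly two legs. The set of open pairings is denoted by $\mathcal G_\nu$.

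Attach variables $i_1,\dots,i_d$ to the free legs, and one variable $u_e$ to all the legs of each edge $e$. Let $\mathbf i_v$ list the variables at the vertex $v$, and write $a_v=a_j$ if $v$ has type $j$, with the same convention for $g_v,\alpha_v,\theta_v$. For $\nu\in\Lambda\setminus\{0\}$ and $\Gamma$ open, set
$$a_\Gamma(\mathbf i)=\sum_{\mathbf u}\prod_va_v(\mathbf i_v).$$
For $\Gamma\in\mathcal G_\nu$, define $g_\Gamma$ on $\mathbb R_+^d$ in the same way, with $g_v$ in place of $a_v$ and integrals over $\mathbb R_+$ in place of sums. Set
$$U_\Gamma(n)={\sum_{\mathbf i}}'a_\Gamma(\mathbf i)\,\varepsilon_{n-i_1}\cdots\varepsilon_{n-i_d},\qquad Z_\nu(t)=\sum_{\Gamma\in\mathcal G_\nu}I_{d(\Gamma)}\Big(\int_0^tg_\Gamma(s\mathbf 1-\cdot)\,ds\Big).$$
These are well defined by Lemma 4.5 and Section 5.3. Since $g_\Gamma$ is homogeneous of degree $-d/2-\nu\cdot\theta$, the process $Z_\nu$ is a sum of generalized Hermite processes with Hurst index $1-\nu\cdot\theta$.

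**Theorem 3.2.** *Let $X(n)$ be as in (2), and assume (F1) or (F2). Then $F_\infty(y)=\mathbb EF(Y+y)$ is of class $C^M$. With $J_\nu=\partial^\nu F_\infty(0)$,*
$$X(n)-\mathbb EX(n)=\sum_{\nu\in\Lambda\setminus\{0\}}\frac{J_\nu}{\nu!}\sum_{\Gamma\in\mathcal G_\nu}U_\Gamma(n)+W(n),\tag{5}$$
*where $\|P_mW(0)\|_2\le Cm^{-1-\eta}$ for some $\eta>0$. In particular, $W$ satisfies a CLT and*
$$\mathbb E\max_{m\le N}\Big(\sum_{n=1}^mW(n)\Big)^2\le CN.\tag{6}$$

Define the *weighted rank*
$$\rho=\min\{\nu\cdot\theta:\nu\in\Lambda\setminus\{0\},\ J_\nu\ne0\},\qquad\min\varnothing=\infty .$$
Call $\nu$ *leading* if $\nu\cdot\theta=\rho$ and $J_\nu\neq0$. Let $G_d$ be the symmetrization of
$$\sum_{\nu\text{ leading}}\frac{J_\nu}{\nu!}\sum_{\Gamma\in\mathcal G_\nu,\ d(\Gamma)=d}g_\Gamma .$$
Define $b_d$ likewise from the $a_\Gamma$, and set it to zero on the diagonals. When $\rho=1/2$, put
$$\ell_N=\sum_{i=1}^Nb_1(i),\qquad\lambda=G_1(1),\qquad\sigma^2=2\sum_{d\ge2}d!\int_{\mathbb R_+^d}G_d(\mathbf x)G_d(\mathbf x+\mathbf 1)\,d\mathbf x .$$

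**Theorem 3.3.** *Assume (F1) or (F2).*

1. *If $\rho<1/2$, then*
$$N^{\rho-1}S_N\Rightarrow\sum_{\nu\text{ leading}}\frac{J_\nu}{\nu!}Z_\nu .$$
*The limit is nonzero if (I) holds. It is also nonzero if there is only one leading index and no $g_j$ vanishes a.e.*

2. *If $\rho=1/2$, then $\ell_N/\log N\to\lambda$. For any positive sequence $w_N$ with $w_N^2\ge c\log N$ and $(\ell_N^2+\sigma^2\log N)/w_N^2\to s^2<\infty$,*
$$\frac{S_N}{w_N\sqrt N}\Rightarrow sB .$$
*In particular, $S_N/(\sqrt N\log N)\Rightarrow|\lambda|B$. If $\ell_N=o(\sqrt{\log N})$, then $S_N/\sqrt{N\log N}\Rightarrow\sigma B$.*

3. *If $\rho=\infty$, then $N^{-1/2}S_N\Rightarrow\sigma_0B$, where $\sigma_0^2=\sum_{n\in\mathbb Z}\operatorname{Cov}(X(n),X(0))$.*

As in [6], a Brownian limit may have variance zero, and we do not look for a finer normalization in that event. For a single linear process, (5) is the expansion of Ho and Hsing [15].

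**Example 3.4.** Take $p=1$ and $F=1_{(-\infty,x]}$, under (F2). Then $Y$ has a continuous density $f_Y$ and $J_1=-f_Y(x)$, so $N^{-H_1}S_N\Rightarrow-f_Y(x)Z_1$. This gives the limit at a fixed level for the empirical distribution function of a chaos or Volterra process of any order.

### 3.2. Limit theorem for products

The function $F(y)=y_1\cdots y_p$ satisfies (F1) with $K=\kappa_1+\dots+\kappa_p$. Theorem 3.3 therefore applies to every product as soon as $\mathbb E|\varepsilon_0|^{2K}<\infty$, with
$$J_\nu=\mathbb E\prod_{j:\,\nu_j=0}Y_j(0)\quad\text{for }\nu\in\{0,1\}^p,\qquad J_\nu=0\quad\text{otherwise}.$$
This moment condition cannot be weakened in general. Indeed, $X(0)$ is a polynomial in $\xi_1$ whose coefficients are independent of $\xi_1$. Unless the coefficient of $\xi_1^K$ vanishes a.s., finite variance of $X(0)$ forces $\mathbb E|\varepsilon_0|^{2K}<\infty$.

**Corollary 3.5.** *Let $p=2$ and $c_j=\mathbb EY_j(0)$, and assume $\mathbb E|\varepsilon_0|^{2\kappa_1+2\kappa_2}<\infty$.*

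1. *Let $X=Y_1Y_2$ and $(c_1,c_2)\ne(0,0)$. With $H=\max\{H_j:c_{3-j}\ne0\}$,*
$$N^{-H}S_N\Rightarrow c_21_{\{H_1=H\}}Z_{(1,0)}+c_11_{\{H_2=H\}}Z_{(0,1)}.$$

2. *Let $X=(Y_1-c_1)(Y_2-c_2)$, for any values of $c_1,c_2$. If $H_1+H_2<3/2$, the CLT holds. If $H_1+H_2>3/2$, then $N^{1-H_1-H_2}S_N\Rightarrow Z_{(1,1)}$. If $H_1+H_2=3/2$, case 2 of Theorem 3.3 applies.*

3. *In that boundary case, let each factor be a chaos or Volterra process built from a continuous positive kernel. The limit is then a nondegenerate Brownian motion. The normalization is $\sqrt N\log N$ under the condition in the table, and $\sqrt{N\log N}$ otherwise.*

| $Y_1$ | $Y_2$ | Condition for $\sqrt N\log N$ |
|---|---|---|
| chaos | chaos | $k_1-k_2=\pm1$ |
| Volterra | Volterra | $k_1+k_2$ odd |
| chaos | Volterra | $k_1+k_2$ odd and $k_2\ge k_1-1$ |

**Remark 3.6.** There are $k!/(2^rr!(k-2r)!)$ ways to put $r$ loops on one vertex, and $r!\binom{k_1}r\binom{k_2}r$ ways to join two vertices by $r$ edges. Parts 1 and 2 thus contain Theorems 3.5, 3.6 and 3.8 of [6], which assume moments of order $2\kappa_1+2\kappa_2+\delta$.

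**Remark 3.7.** A single factor can dominate even when no form has diagonals. Let $Y_1,Y_2$ be nonzero chaos processes of different orders, and let $X=Y_1Y_2^2$. Then $\mathbb EY_1Y_2=\mathbb EY_1=0$, so the limit is $\mathbb E[Y_2(0)^2]\,Z_{(1,0)}$ however large $H_2$ is.

## 4. Preliminary results

Burkholder's inequality gives $\|\sum_m\Delta_m\|_q^2\le C\sum_m\|\Delta_m\|_q^2$ for martingale differences and $2\le q<\infty$. Ordering the indices and iterating, we get
$$\Big\|{\sum_{\mathbf i}}'b(\mathbf i)\,\eta_1(\xi_{i_1})\cdots\eta_d(\xi_{i_d})\Big\|_q^2\le C{\sum_{\mathbf i}}'b(\mathbf i)^2\tag{7}$$
whenever the $\eta_l(\xi_1)$ are centered and in $L^q$. Also, for $x>0$, $0\le b<1/2$ and $\gamma>0$,
$$\sum_{u\ge1}u^{-1/2-b}(x+u)^{-1/2-\gamma}\le\int_0^\infty u^{-1/2-b}(x+u)^{-1/2-\gamma}\,du=Cx^{-b-\gamma}.\tag{8}$$

We use the usual moment criterion for tightness [7]. A normalized partial sum process of a stationary sequence is tight if, for some $q$ and some $\eta>0$, the $q$th absolute moment of an increment over $m\le N$ terms is at most $C(m/N)^{1+\eta}$.

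The next three results are known. For $h\in\ell^2(\mathbb Z^d)$, write $\mathcal Q(h)=\sum'h(\mathbf i)\varepsilon_{i_1}\cdots\varepsilon_{i_d}$.

**Proposition 4.1** (Hannan [14]; see also [9]). *Let $W(n)$ be a fixed centered, square integrable function of $(\varepsilon_{n-1},\varepsilon_{n-2},\dots)$ with $\sum_m\|P_mW(0)\|_2<\infty$. Then its covariances are absolutely summable, it satisfies the CLT in $D[0,1]$ with variance $\sum_n\operatorname{Cov}(W(n),W(0))$, and (6) holds.*

**Proposition 4.2** ([3], Proposition 4.1). *If $N^{d/2}h_N([N\,\cdot\,]+\mathbf 1)\to h$ in $L^2(\mathbb R^d)$, then $\mathcal Q(h_N)\to I_d(h)$ in law. The convergence is joint for finitely many such sequences, of any orders.*

**Proposition 4.3.** *Let $\mathbb E|\varepsilon_0|^3<\infty$. Consider finitely many sequences $h_N$ of symmetric kernels vanishing on the diagonals, such that the covariance matrix of the $\mathcal Q(h_N)$ converges. For those of order $1$, suppose that $\sup|h_N|\to0$. For those of order $d\geq2$, suppose that the contractions $h_N\otimes_rh_N$, $0<r<d$, tend to $0$ in $\ell^2$. Then the $\mathcal Q(h_N)$ converge jointly to a centered Gaussian vector with the limiting covariance.*

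For Gaussian noise this is due to [19, 20]. For $d\ge2$ we have $\sup_i\sum_{\mathbf j}h_N(i,\mathbf j)^2\le\|h_N\otimes_{d-1}h_N\|_{\ell^2}$, so all influences tend to zero uniformly. The invariance principle [17, Theorem 2.1], applied to truncations of linear combinations, then gives the general case, as in [5, 18].

**Lemma 4.4.** *Let $m\ge1$, $\beta>0$, $q\ge2$ and $\mathbb E|\varepsilon_0|^{q\kappa}<\infty$. Suppose that $|b(\mathbf i)|\le(m+\|\mathbf i\|)^{-k/2-\beta}$ on $\mathbb Z_+^k$, and that $b$ vanishes when an index occurs more than $\kappa$ times. Then $\sum b(\mathbf i)\xi_{\mathbf i}$ converges in $L^q$ along cubes, and its norm is at most $Cm^{-\beta}$.*

*Proof.* Split the sum according to which indices coincide, and write $\xi_i^r=\mathbb E\xi_i^r+(\xi_i^r-\mathbb E\xi_i^r)$. In each resulting term, $t$ indices carry constants and $d$ indices carry centered variables. Since $\mathbb E\xi_i=0$, only terms with $d+2t\le k$ remain. Summing over the $t$ indices leaves a coefficient bounded by $C(m+i_1+\dots+i_d)^{-d/2-\beta}$, whose $\ell^2$ norm is at most $Cm^{-\beta}$. Now apply (7). Convergence follows from the same bound by dominated convergence. ∎

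**Lemma 4.5.** *Let $\nu\in\Lambda\setminus\{0\}$, and let $\Gamma$ be an open diagram with $d$ free legs.*

*(a) There are $\beta_1,\dots,\beta_d>0$ such that*
$$\sum_{\mathbf u}\prod_v\|\mathbf i_v\|^{\alpha_v}\le C\prod_{l=1}^di_l^{-1/2-\beta_l}.\tag{9}$$
*If $\Gamma$ is a pairing, then $\sum\beta_l=\nu\cdot\theta$, and (9) also holds for real arguments with integrals in place of sums. Otherwise $\sum\beta_l>1/2$.*

*(b) If $\Gamma$ is a pairing, then for a.e. $\mathbf x\in\mathbb R_+^d$ we have $N^{d/2+\nu\cdot\theta}a_\Gamma(\mathbf i_N)\to g_\Gamma(\mathbf x)$ whenever $\mathbf i_N=N\mathbf x+O(1)$.*

*Proof.* (a) Define the height of a vertex as its distance in $\Gamma$ from the set of vertices with free legs. The height of an edge is the least height of its vertices. We sum out the edges one at a time, in order of nonincreasing height. At each stage the bound has the form
$$C\prod_vs_v^{-r_v/2-\beta_v}.$$
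Here $v$ runs over the vertices that still have $r_v\ge1$ legs, $s_v$ is the sum of the variables on those legs, and $\beta_v\ge\theta_*$. Initially $\beta_v=\theta_v$.

Let the next edge $e$ have variable $u$ and $q$ legs, of which $q_v$ are at $v$. Let $s_v'$ be the sum of the other variables at $v$. Choose a vertex $w$ of $e$ of least height. It has a free leg or belongs to a lower edge, so $s'_w>0$. Bound its factor by
$$u^{-(q_w-1)/2}(s_w'+u)^{-1/2-\gamma},\qquad\gamma=(r_w-q_w)/2+\beta_w .$$
For $v\ne w$, bound the factor by $u^{-q_v/2}(s_v')^{-(r_v-q_v)/2-\beta_v}$ if $q_v<r_v$, and by $u^{-q_v/2-\beta_v}$ if $q_v=r_v$. The sum over $u$ now has the form of the left side of (8), with
$$b=\frac{q-2}2+\sum_{v:\,q_v=r_v}\beta_v .$$

If $b<1/2$, then (8) restores the form of the bound, with $\beta_w$ replaced by $\beta_w+b$. If $b\ge1/2$, we first use $u\ge1$ to lower $b$ to $(1-\theta_*)/2$. The new $\beta_w$ then exceeds $1/2$.

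For a pairing, $\sum\beta_v=\nu\cdot\theta$ is preserved, because $b\le\nu\cdot\theta-\beta_w<1/2$ at every step. The inequality $u\geq1$ is never used, so the argument also applies to integrals. For any other diagram, some step has $q\ge3$ and creates a weight above $1/2$. If the vertex carrying this weight later disappears, that step has $b>1/2$ and creates another such weight.

At the end only free legs remain. We bound $s_v^{-r_v/2-\beta_v}$ by the product of $i_l^{-1/2-\beta_v/r_v}$ over the free legs of $v$.

(b) The left side is the integral over $\mathbf y$ of $\prod_vN^{-\alpha_v}a_v$, evaluated at $\mathbf u=\lceil N\mathbf y\rceil$ and $\mathbf i_N$. Since $\Gamma$ is open, no vertex has all its legs in loops. By (A2) and Fubini's theorem, for a.e. $\mathbf x$ the integrand converges to $\prod_vg_v$ for a.e. $\mathbf y$. For large $N$ we have $\mathbf i_N\ge N\mathbf x/2$, so (A1) and the integral version of (9) give an integrable majorant. ∎

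The last lemma provides the smoothing. For $\xi=(\xi_1,\dots,\xi_n)$ and a real array $\mathbf c=(c_{j,\mu})$, let $Q=(Q_1,\dots,Q_p)$, where
$$Q_j(\xi;\mathbf c)=\sum_{\mathbf i\in\{1,\dots,n\}^{k_j}}a_j(\mathbf i)\xi_{\mathbf i}+\sum_{1\le|\mu|<k_j}c_{j,\mu}\xi^\mu .$$

**Lemma 4.6.** *Assume (A1), (A2) for $r=0$, (I), and the conditions on the noise in (F2). For every $R>0$ there are $n$ and $C$ such that, for all $t\in\mathbb R^p$ and all $\mathbf c$,*
$$\big|\mathbb Ee^{\mathrm it\cdot Q(\xi;\mathbf c)}\big|\le C\langle\mathbf c\rangle^C\langle t\rangle^{-R}.$$

*Proof.* **Step 1: forms of one order.** Fix an order $k$ that occurs. In Steps 1 and 2, let $t=(t_j)_{k_j=k}$ with $|t|\ge1$. Put $\omega=t/|t|$ and $T_\omega=\sum\omega_ja_j$. We claim that for some $n$,
$$\Big|\mathbb E\exp\mathrm i\Big(|t|\sum_{\mathbf i\in\{1,\dots,n\}^k}T_\omega(\mathbf i)\xi_{\mathbf i}+\Pi(\xi)+u\cdot\xi\Big)\Big|\le C\langle u\rangle^C|t|^{-R}\tag{10}$$
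for all $u\in\mathbb R^n$ and all real polynomials $\Pi$ of degree less than $k$. By conditioning, (10) persists when $n$ is increased. By compactness of the sphere, it then suffices to treat $\omega$ near a given $\omega_0$.

Let $\alpha=\max\{\alpha_j:\omega_{0,j}\ne0\}$ and $g=\sum_{\alpha_j=\alpha}\omega_{0,j}g_j$. By (I), there is a point $\mathbf x$ with distinct coordinates at which the convergences in (A2) hold and $g(\mathbf x)\ne0$. Take a large integer $r$, put $n'=r^{k-1}+r$, and set
$$i(s,l)=\lceil L^lx_s\rceil,\qquad1\le s\le k,\quad1\le l\le n'.$$
These indices are distinct when the integer $L$ is large, and we take $n$ larger than all of them. As $L\to\infty$,
$$L^{-\alpha(l_1+\dots+l_k)/k}\,T_{\omega_0}\big(i(1,l_1),\dots,i(k,l_k)\big)\to g(\mathbf x)1_{\{l_1=\dots=l_k\}}.\tag{11}$$
For equal $l_s$ this is (A2). For unequal $l_s$ it follows from $|T_{\omega_0}|\le CL^{\alpha\max l_s}$ and $\alpha<0$.

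If $k=1$, fix a large $L$. The numbers $T_\omega(i(1,l))$ stay away from $0$ near $\omega_0$. The left side of (10) is then at most $C\langle u\rangle^{\delta n'}|t|^{-\delta n'}$, which suffices.

Now let $k\ge2$, and absorb $u\cdot\xi$ into $\Pi$. Define a $k$-linear form on $\mathbb R^{n'}$ by
$$\mathcal T(v_1,\dots,v_k)=k!\sum_{l_1,\dots,l_k}T_\omega\big(i(1,l_1),\dots,i(k,l_k)\big)\,v_{1,l_1}\cdots v_{k,l_k}.$$
For each $\mathcal S\subset\{1,\dots,n'\}$ of size $r^{k-1}$, fix a bijection $(\pi_1,\dots,\pi_{k-1})$ from $\mathcal S$ onto $\{1,\dots,r\}^{k-1}$. Define $\Psi_s:\mathbb R^r\to\mathbb R^{n'}$ for $s<k$, and $\Psi_k:\mathbb R^{\mathcal S}\to\mathbb R^{n'}$, by
$$(\Psi_sz)_l=L^{-\alpha l/k}z_{\pi_s(l)},\qquad(\Psi_kz)_l=L^{-\alpha l/k}z_l\qquad(l\in\mathcal S),$$
with zero coordinates outside $\mathcal S$. Then
$$\mathcal T(\Psi_1z_1,\dots,\Psi_kz_k)=z_k\cdot\mathcal M(z_1\otimes\dots\otimes z_{k-1})\tag{12}$$
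for a square matrix $\mathcal M$. By (11), at $\omega=\omega_0$ this matrix tends to $k!\,g(\mathbf x)$ times the identity. Fix $L$ and a neighbourhood of $\omega_0$ on which $\mathcal M^{-1}$ is bounded for every $\mathcal S$.

Condition on the variables outside the $k$ blocks $(\xi_{i(s,l)})_l$, and apply the Cauchy–Schwarz inequality once for each block. The resulting $k$-fold difference removes every monomial that misses a block, and in particular all of $\Pi$. So the $2^k$th power of the left side of (10) is at most
$$\mathbb E\exp\big(\mathrm i|t|\,\mathcal T(v_1,\dots,v_k)\big),\tag{13}$$
where the $v_{s,l}$ are independent copies of $\xi_1-\xi_2$.

We use the following comparison. Suppose that $v_s$ and $v_s'$ have real characteristic functions, the first being at most $C$ times the second. Integrating over $v_s$ first shows that (13) is at most $C$ times the same expression with $v_s'$ in place of $v_s$.

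For $0<\epsilon\le1$ and real $y$, the cases $|y|\le1/\epsilon$ and $|y|>1/\epsilon$ give
$$|\mathbb Ee^{\mathrm iy\xi_1}|^2\le C\,\frac{e^{-\epsilon^2y^2/2}+\epsilon^{2\delta}}{1+\epsilon^{2\delta}} .$$
We may therefore replace each $v_{s,l}$ by $\epsilon\zeta_{s,l}$ times a standard normal variable. Here all variables are independent, $\zeta_{s,l}\in\{0,1\}$ and $\mathbb P(\zeta_{s,l}=0)\le\epsilon^{2\delta}$. Outside an event of probability at most $C\epsilon^{2\delta r}$, there is a set $\mathcal S$ of size $r^{k-1}$ on which $\zeta_{s,l}=1$ for all $s$.

Given such $\zeta$, the Gaussian vector $v_s$ has covariance at least $c^2\epsilon^2\Psi_s\Psi_s^{\mathsf T}$. A second comparison replaces it by $c\epsilon\Psi_sz_s$, with $z_s$ standard normal. Integrating over $z_k$ in (12), we bound (13) by
$$C\epsilon^{2\delta r}+C\,\mathbb E\exp\Big(-c|t|^2\epsilon^{2k}\prod_{s<k}|z_s|^2\Big)\le C\epsilon^{2\delta r}+C(|t|\epsilon^k)^{1-r},$$
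because $\mathbb E|z_s|^{1-r}<\infty$ in dimension $r$. Taking $\epsilon=|t|^{-1/(2k)}$ and $r$ large proves (10).

**Step 2: perturbations of higher degree.** Replace $u\cdot\xi$ in (10) by a real polynomial $\Pi'$ of degree at most $\max k_j$, with coefficients bounded by $b\ge1$. We claim that the expectation is then at most $Cb^C|t|^{1-R}$ in modulus.

Let $\vartheta$ be a smooth compactly supported cutoff equal to $1$ on the unit ball, and put $f(x)=\vartheta(x/r_0)e^{\mathrm i\Pi'(x)}$ for $r_0\ge1$. Integration by parts gives $\int\langle u\rangle^C|\hat f(u)|\,du\le C'(br_0)^{C'}$. Fourier inversion and (10) bound the expectation by
$$C(br_0)^{C'}|t|^{-R}+C\,\mathbb P(|\xi|>r_0).$$
Take $r_0=|t|^{1/C'}$. Since the noise has all moments, the claim follows.

**Step 3: all orders.** Now let $t\in\mathbb R^p$ and $t^{(k)}=(t_j)_{k_j=k}$. Apply Step 2 with exponent $R_k+1$, using $n_k$ variables. For $n\ge n_k$, condition on the other variables and treat the forms of order above $k$ as $\Pi'$. The bound $b$ is polynomial in the conditioned variables, so taking expectations gives
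$$|\mathbb Ee^{\mathrm it\cdot Q}|\le C\langle\mathbf c\rangle^{C_k}\langle t^{(k)}\rangle^{-R_k}\prod_{k'>k}\langle t^{(k')}\rangle^{C_k}.$$
The exponent $C_k$ depends on $R_k$ but not on $n$. Choose successively $R_k=pR+\sum_{k'<k}C_{k'}$, and let $n=\max n_k$. Multiplying these at most $p$ inequalities gives $|\mathbb Ee^{\mathrm it\cdot Q}|^p\le C\langle\mathbf c\rangle^C\langle t\rangle^{-pR}$. ∎

## 5. Proofs

### 5.1. Proof of Theorem 3.2 where $F$ is smooth

The next proposition does not use (A2), and it allows arbitrary exponents $\theta_j>0$ in (A1). This freedom is needed in Section 5.2.

**Proposition 5.1.** *Assume (A1) and (F1), and suppose that $\mathbb E\,\partial^\nu F(Y)=0$ for all $\nu\in\Lambda$. If $1/2<\tau<\min_{\nu\notin\Lambda}\nu\cdot\theta$, then $\|P_mF(Y)\|_2\le Cm^{-1/2-\tau}$.*

*Proof.* Some multiple of $\theta_*$ lies in $(1/2,1/2+\theta_*]$, so $\tau<1/2+\theta_*$. Put $p_j=2K/\kappa_j$, and $q_\nu=2K/(K-\nu\cdot\kappa)$ when $\nu\cdot\kappa\le K$. Then $1/q_\nu=1/q_{\nu+e_j}+1/p_j$. We prove, by downward induction on $|\nu|$, that
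$$\|P_m\,\partial^\nu F(Y)\|_{q_\nu}\le Cm^{-1/2-\tau+\nu\cdot\theta}\tag{14}$$
for all $\nu\in\Lambda$ with $f:=\partial^\nu F\not\equiv0$. Such an $f$ is nonconstant, since $\mathbb Ef(Y)=0$. By (F1), $\nu\cdot\kappa\le K-1$, so $2\le q_\nu\le2K$.

Sort the terms of $Y_j(0)$ according to whether the index $m$ occurs zero times, once, or more often:
$$Y_j(0)=Y_j^{[m]}+\xi_mD_j+R_j .$$
The variables $Y_j^{[m]}$ and $D_j$ do not involve $\xi_m$. In $L^{p_j}$ we have
$$\|Y_j^{[m]}\|\le C,\qquad\|D_j\|\le Cm^{-1/2-\theta_j},\qquad\|R_j\|+\sup_l\|P_lD_j\|\le Cm^{-1-\theta_j}.\tag{15}$$
Indeed, for $r\ge1$ and $l\ne m$, the coefficient of $\xi_m^r\xi_l^s$ in $Y_j(0)$ is a form in the other variables. Lemma 4.4 applies to it with $\beta=\theta_j+(r+s)/2$. Moreover, $P_l$ annihilates variables that do not involve $\xi_l$.

By (F1), the supremum of any nonzero derivative $|\partial^\mu F|$, $|\mu|\le M$, on the segment from $Y^{[m]}$ to $Y$ is bounded in $L^{q_\mu}$, uniformly in $m$. Taylor's formula, Hölder's inequality and (15) give
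$$f(Y)=f(Y^{[m]})+\xi_m\sum_j\partial_jf(Y^{[m]})D_j+O(m^{-1-\theta_*})\quad\text{in }L^{q_\nu}.$$
Apply $P_m$. The first term disappears, and the second becomes $\xi_m\sum_j\mathbb E_m[\partial_jf(Y^{[m]})D_j]$. Replacing $Y^{[m]}$ by $Y$ inside this conditional expectation costs $O(m^{-1-2\theta_*})$, again by Hölder's inequality. With $V_j=\partial_jf(Y)$, we obtain the recursion
$$\|P_mf(Y)\|_{q_\nu}\le C\sum_j\|\mathbb E_m[V_jD_j]\|_{q_\nu}+Cm^{-1-\theta_*}.\tag{16}$$
The last term satisfies the bound in (14). Consider a $j$ with $\partial_jf\not\equiv0$.

If $\nu+e_j\notin\Lambda$, then $\theta_j>\tau-\nu\cdot\theta$. The bound $\|V_jD_j\|_{q_\nu}\le Cm^{-1/2-\theta_j}$ is then enough.

If $\nu+e_j\in\Lambda$, put $b=\tau-\nu\cdot\theta-\theta_j\in(0,1/2)$. The induction hypothesis gives $\|P_lV_j\|\le Cl^{-1/2-b}$ in $L^{q_{\nu+e_j}}$. Since $V_j$ is centered, $\mathbb E_mV_j=\sum_{l>m}P_lV_j$, and Burkholder's inequality gives $\|\mathbb E_mV_j\|\le Cm^{-b}$ in the same space. Conditional orthogonality of the projections yields
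$$\mathbb E_m[V_jD_j]=\mathbb E_mV_j\;\mathbb E_mD_j+\sum_{l=1}^m\mathbb E_m\big[P_lV_j\,P_lD_j\big].$$
By (15), the $L^{q_\nu}$ norm of the right side is at most
$$Cm^{-b}m^{-1/2-\theta_j}+Cm^{-1-\theta_j}\sum_{l\le m}l^{-1/2-b}\le Cm^{-1/2-b-\theta_j}.$$
This proves (14). The proposition is the case $\nu=0$. ∎

**Lemma 5.2.** *Let $\nu\in\Lambda\setminus\{0\}$, $\nu\cdot\kappa\le K$ and $\mathbb E|\varepsilon_0|^{2K}<\infty$. Then, for some $\eta>0$,*
$$\Big\|P_m\Big(A_\nu(Y)-\sum_{\Gamma\in\mathcal G_\nu}U_\Gamma(0)\Big)\Big\|_2\le Cm^{-1-\eta}.$$

*Proof.* Suppose first that the $a_j$ have finite support. Let $\chi_q$ be the $q$th cumulant of $\varepsilon_0$, so that $\chi_1=0$ and $\chi_2=1$. Expand the product $\prod_vY_v(0)$. Apply (3) to each monomial in the noise, and express the resulting moments through cumulants. The product becomes the sum, over all diagrams, of
$$T_\Gamma=\prod_e\chi_{|e|}\sum_{\mathbf i}a_\Gamma(\mathbf i):\!\xi_{i_1}\cdots\xi_{i_d}\!:\ .$$
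No index occurs more than $\nu\cdot\kappa\le K$ times in a nonzero term, so the required moments exist.

A diagram splits uniquely into an open diagram on a vertex set $V'$ and a diagram without free legs on the complement. The diagrams of the second kind add up to $\mathbb E\prod_{v\notin V'}Y_v(0)$. The sums over open diagrams therefore satisfy the recursion (3), and so
$$A_\nu(Y)=\sum_{\Gamma\text{ open}}T_\Gamma .\tag{17}$$

Split each $T_\Gamma$ according to the coincidences among $i_1,\dots,i_d$. Wick products factorize over distinct indices, so each piece has the form in (7), with centered polynomials $\eta_l$ of degree at most $K$. By (9), its coefficient is bounded by $C\prod i_l^{-1/2-\beta_l}$ with all $\beta_l>0$. Each identification of two variables raises $\sum\beta_l$ by $1/2$.

For general $a_j$, truncate to cubes and pass to the limit in $L^2$. The left side of (17) converges by Lemma 4.4 and Hölder's inequality. The pieces on the right converge by (7) and dominated convergence.

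The pieces that come from pairings without coincidences are the $U_\Gamma(0)$. Every other piece has $\sum\beta_l>1/2$. The projection $P_m$ keeps the terms with $\min_li_l=m$, so by (7) its $L^2$ norm on such a piece is at most $Cm^{-1/2-\sum\beta_l}$. ∎

*Proof of Theorem 3.2 under (F1).* By dominated convergence, $F_\infty\in C^M$ and $J_\nu=\mathbb E\,\partial^\nu F(Y)$. In particular, $J_\nu\ne0$ implies $\nu\cdot\kappa\le K$. The function
$$F^\circ=F-\sum_{\nu\in\Lambda,\ J_\nu\ne0}\frac{J_\nu}{\nu!}A_\nu\tag{18}$$
thus satisfies (F1). By (4), Proposition 5.1 applies to it. Combining this with Lemma 5.2 gives (5) and the bound on $P_mW(0)$. The remaining assertions follow from Proposition 4.1. ∎

### 5.2. Proof of Theorem 3.2 where $F$ is measurable

Choose an integer $n_0\ge M$ with $|F(y)|\le C\langle y\rangle^{n_0}$. Put $m_0=M+n_0+p+1$, and take $n$ from Lemma 4.6 with $R=2(2m_0+p+1)$. Let $\psi(t,\mathbf c)=\mathbb Ee^{\mathrm it\cdot Q(\xi;\mathbf c)}$.

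The derivatives of $\psi$ in $(t,\mathbf c)$ of order at most $2m_0$ are bounded by $C\langle\mathbf c\rangle^{2m_0}\langle t\rangle^{2m_0}$. On unit balls we have the interpolation inequality $\|\psi\|_{C^{m_0}}^2\le C\|\psi\|_{C^0}\|\psi\|_{C^{2m_0}}$. The derivatives of order at most $m_0$ are therefore bounded by $C\langle\mathbf c\rangle^C\langle t\rangle^{-m_0-p-1}$.

By Fourier inversion, $Q(\xi;\mathbf c)$ has a density $\varphi(z,\mathbf c)$ whose derivatives of order at most $M$ are continuous and bounded by $C\langle\mathbf c\rangle^C\langle z\rangle^{-n_0-p-1}$. Hence
$$\Phi_F(v,\mathbf c):=\mathbb EF\big(v+Q(\xi;\mathbf c)\big)=\int F(z)\,\varphi(z-v,\mathbf c)\,dz$$
is of class $C^M$, with derivatives of polynomial growth.

Expanding in $\xi_1,\dots,\xi_n$, we may write $Y=V+Q(\xi;\mathbf C)$, where $V$ and $\mathbf C$ consist of forms in $(\xi_i)_{i>n}$. The form $V_j$ satisfies (A1) with exponent $\theta_j$. The form $C_{j,\mu}$ has order $k_j-|\mu|$ and satisfies (A1) with exponent $\theta_j+|\mu|/2>1/2$. By independence,
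$$\mathbb E_nF(Y)=\Phi_F(V,\mathbf C),\qquad F_\infty(y)=\mathbb E\,\Phi_F(V+y,\mathbf C).$$
It follows that $F_\infty\in C^M$ and $J_\nu=\mathbb E\,\partial_v^\nu\Phi_F(V,\mathbf C)$.

Apply the same argument to $F^\circ$ in (18), and regard $\Phi_{F^\circ}$ as a function of the enlarged family of forms $(V,\mathbf C)$. The additional exponents exceed $1/2$, so the set $\Lambda$ for this family involves only the $v$ variables, and $M$ is unchanged. By (4), $\mathbb E\,\partial_v^\nu\Phi_{F^\circ}(V,\mathbf C)=0$ for $\nu\in\Lambda$. Since the noise has all moments, $\Phi_{F^\circ}$ satisfies (F1) for large $K$. Proposition 5.1 gives, for some $\tau>1/2$ and all $m>n$,
$$\|P_mF^\circ(Y)\|_2=\|P_m\Phi_{F^\circ}(V,\mathbf C)\|_2\le Cm^{-1/2-\tau}.$$
The finitely many $m\le n$ only affect $C$. Lemma 5.2 and Proposition 4.1 complete the proof. ∎

### 5.3. Proof of Theorem 3.3

Case 3 is contained in Theorem 3.2 and Proposition 4.1. In the other cases, Lemma 4.5 bounds $|b_d|$ and $|G_d|$ by finite sums of monomials
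$$C\prod_{l=1}^dx_l^{-1/2-\beta_l},\qquad\beta_l>0,\quad\sum_l\beta_l=\rho .\tag{19}$$
It also gives $N^{d/2+\rho}b_d(\mathbf i_N)\to G_d(\mathbf x)$ for a.e. $\mathbf x$, whenever $\mathbf i_N=N\mathbf x+O(1)$. If all $\beta_l<1/2$, then by (8) an off-diagonal form with such a bound has covariances $O(\langle n\rangle^{-2\rho})$.

*Proof of case 1.* The leading terms contribute $\sum_d\mathcal Q(h_{N,d})$ to $N^{\rho-1}S_N(t)$, where $h_{N,d}(\mathbf j)=N^{\rho-1}\sum_{n=1}^{[Nt]}b_d(n\mathbf 1-\mathbf j)$. We have
$$N^{d/2}h_{N,d}([N\mathbf x]+\mathbf 1)=\int_0^{[Nt]/N}N^{d/2+\rho}\,b_d([Ns]\mathbf 1-[N\mathbf x])\,ds .$$
The integrand tends to $G_d(s\mathbf 1-\mathbf x)$ for a.e. $(s,\mathbf x)$.

If $[Ns]-[Nx_l]\ge1$, then $0<N(s-x_l)\le2([Ns]-[Nx_l])$. The integrand is thus dominated by a finite sum of terms $C\prod_l(s-x_l)_+^{-1/2-\beta_l}$. By (8), the integral of such a term over $s\in[0,t]$ has squared $L^2(\mathbb R^d)$ norm
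$$C\int_0^t\!\!\int_0^t|s-s'|^{-2\rho}\,ds\,ds'<\infty .$$
Dominated convergence, first in $s$ and then in $\mathbf x$, verifies the hypothesis of Proposition 4.2. This gives convergence of the finite-dimensional distributions. Tightness holds because a sum of $m$ terms has variance $O(m^{2-2\rho})$, and $2-2\rho>1$.

For a term of (5) with $\nu\cdot\theta>\rho$, lower the $\beta_l$ in (9) so that their sum is some $\rho'\in(\rho,1/2)$. Its partial sums are tight after division by $N^{1-\rho'}$, and so are negligible. The term $W$ is negligible by (6).

It remains to show that the limit is nonzero. Let $d$ be the largest value of $\sum_j\nu_jk_j$ over the leading $\nu$. Only diagrams without edges contribute to $G_d$. For $\phi=\sum_{i=1}^nz_i1_{[i,i+1)}$, put $q_j(z)=\int g_j\,\phi^{\otimes k_j}$. Then
$$\int G_d\,\phi^{\otimes d}=\Pi\big(q_1(z),\dots,q_p(z)\big),$$
where $\Pi(y)=\sum J_\nu y^\nu/\nu!$ is summed over the leading $\nu$ that attain $d$. This polynomial is nonzero.

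The coefficients of $q_j$ are the averages of $g_j$ over unit cubes. They satisfy (A1) and, by Lebesgue's differentiation theorem, (A2) for $r=0$. Under (I), Lemma 4.6 shows that $(q_j(z))_j$ has a density when $z$ is standard normal and $n$ is suitably chosen. Thus $\Pi(q(z))\neq0$ a.s. Under the other hypothesis, $\Pi$ is a monomial and each $q_j$ is a nonzero polynomial for large $n$.

In both cases $G_d$ does not vanish a.e. Differentiation in $t$ shows that $\int_0^tG_d(s\mathbf 1-\cdot)\,ds$ is nonzero for some $t$, and hence for all $t>0$ by homogeneity. The limit therefore has a nonzero component in the $d$th Wiener chaos. ∎

*Proof of case 2.* Every leading $\nu$ has $|\nu|\ge2$, so $K\ge2$ under (F1). The noise thus has four moments under either condition. By (5) and (6), it suffices to study $S'_{[Nt]}+S''_{[Nt]}$. Here $S'_n$ is the partial sum of the linear form with coefficient $b_1$, and $S''_n$ is that of the forms with coefficients $b_d$, $d\ge2$.

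*The linear part.* For a suitable $x\in(0,1)$, we have $Nb_1(\lceil Nx\rceil)\to\lambda/x$. Since $\lceil Nx\rceil$ takes every positive integer value, $ib_1(i)\to\lambda$, and hence $\ell_N/\log N\to\lambda$.

Put $\ell_0=0$. The coefficient of $\varepsilon_j$ in $S_n'-\ell_n\sum_{j=1}^n\varepsilon_j$ is $\ell_{n-j}-\ell_n$ for $1\le j\le n$, and $\ell_{n-j}-\ell_{-j}$ for $j\le0$. As $|b_1(i)|\le C/i$, these are bounded in modulus by
$$C\Big(1+\log\frac n{n-j+1}\Big)\qquad\text{and}\qquad C\log\Big(1+\frac n{1-j}\Big),$$
respectively. Summing the squares gives
$$\Big\|S_n'-\ell_n\sum_{j=1}^n\varepsilon_j\Big\|_2^2\le Cn.\tag{20}$$

*The nonlinear part.* For $d\ge2$, all $\beta_l$ in (19) are below $1/2$. The form of order $d$ has covariance $\gamma_d(n)=d!\sum_{\mathbf i}b_d(\mathbf i)b_d(\mathbf i+n\mathbf 1)$. Writing $\mathbf i=\lceil n\mathbf x\rceil$ and using dominated convergence, we get
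$$n\gamma_d(n)\to d!\int G_d(\mathbf x)G_d(\mathbf x+\mathbf 1)\,d\mathbf x .$$
Hence $\operatorname{Var}S_n''=(\sigma^2+o(1))\,n\log n$. By stationarity, the covariances of $S''_{[Nt]}/\sqrt{N\log N}$ converge order by order, with total limit $\sigma^2\min(t,t')$.

Let $h_N(\mathbf j)=(N\log N)^{-1/2}\sum_{n=1}^{[Nt]}b_d(n\mathbf 1-\mathbf j)$ and $0<r<d$. In $h_N\otimes_rh_N$, bound each factor by the monomials (19) and use the triangle inequality. For a given pair of monomials, let $\beta,\beta'\in(0,1/2)$ be the sums of the $\beta_l$ over the contracted variables. By (8), the corresponding squared norm is at most
$$\frac C{(N\log N)^2}\sum_{n_1,\dots,n_4=1}^N\langle n_1-n_2\rangle^{-s_1}\langle n_2-n_3\rangle^{-s_2}\langle n_3-n_4\rangle^{-s_3}\langle n_4-n_1\rangle^{-s_4},$$
where $s_1=s_3=\beta+\beta'$, $s_2=1-2\beta'$ and $s_4=1-2\beta$.

These exponents lie in $(0,1)$ and add up to $2$. Put $1/r_i=(1+s_i)/2$, so that $\sum1/r_i=3$ and $r_is_i<1$. Young's convolution inequality bounds the fourfold sum by
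$$CN\prod_iN^{1/r_i-s_i}=CN^2.$$
Thus $\|h_N\otimes_rh_N\|_{\ell^2}=O(1/\log N)$.

By Proposition 4.3 and the orthogonality of different orders,
$$\Big(N^{-1/2}\sum_{j=1}^{[Nt]}\varepsilon_j,\ \frac{S''_{[Nt]}}{\sqrt{N\log N}}\Big)\to\big(B(t),\sigma B'(t)\big)$$
in finite-dimensional distributions, where $B'$ is an independent Brownian motion. The sequences $\ell_N/w_N$ and $\sqrt{\log N}/w_N$ are bounded. Along any subsequence on which both converge, (20) shows that the finite-dimensional limit of $S_N/(w_N\sqrt N)$ is a Brownian motion with variance $s^2$.

*Tightness.* For $m\le N$ we have $|\ell_m|\le|\ell_N|+C\log(N/m)$. By (7) with $q=4$, (20) and the variance estimate,
$$\frac{\|S_m'+S_m''\|_4}{w_N\sqrt N}\le C\Big(\frac mN\Big)^{1/2}\Big(1+\log\frac Nm\Big)\le C\Big(\frac mN\Big)^{1/3}.$$
The moment criterion applies with $q=4$. ∎

### 5.4. Proof of Corollary 3.5

For $F=y_1y_2$ we have $J_{(1,0)}=c_2$ and $J_{(0,1)}=c_1$, while $(1,1)$ has larger weight than either index. This gives part 1. For $F=(y_1-c_1)(y_2-c_2)$, the only nonzero $J_\nu$ with $\nu\ne0$ is $J_{(1,1)}=1$. Its weight is $2-H_1-H_2$, which gives part 2.

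In part 3, both $a_\Gamma$ and $g_\Gamma$ vanish if $\Gamma$ has a loop at a chaos vertex. For every other $\Gamma\in\mathcal G_{(1,1)}$ we have $g_\Gamma>0$. The diagram without edges shows that $\sigma>0$. If some open pairing without loops at chaos vertices has exactly one free leg, then $\lambda>0$. Otherwise $\ell_N\equiv0$.

Such a pairing has $r\ge1$ edges between the two vertices and $r_j$ loops at vertex $j$, with $r_j=0$ at a chaos vertex, and
$$\{k_1-r-2r_1,\ k_2-r-2r_2\}=\{0,1\}.$$
This equation has a solution exactly under the conditions in the table. ∎
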